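# The LIL and the LSL for arbitrary windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gut, Jonsson and Stadtmüller [*Bernoulli* **16** (2010) 1–22] proved a limit law for delayed sums over windows of length $n/L(n)$, where $L$ is smooth and slowly varying. We determine the almost sure limit superior for an arbitrary sequence of windows, an arbitrary norming in the moderate deviation range and an arbitrary centered distribution with finite variance. We then identify the windows for which their theorem remains true, and show that it can fail for monotone windows between $n/\log n$ and $n$. Where it holds, we sharpen it to an integral test, with no additional moment assumption.

## 1. Introduction

Throughout, $X,X_1,X_2,\dots$ are i.i.d. random variables with partial sums $S_n$. For window lengths $a_n\le n$, put $d_n=\log(n/a_n)+\log\log n$ and consider the statement

$$\limsup_{n\to\infty}\frac{S_{n+a_n}-S_n}{\sqrt{2a_nd_n}}=\sigma\quad\text{a.s.},\qquad\text{where } EX=0,\ EX^2=\sigma^2. \tag{1.1}$$

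For $a_n=n$ this is a form of the law of the iterated logarithm (LIL). For $a_n=n^\alpha$, $0<\alpha<1$, it is Lai's law of the single logarithm (LSL) [14]. Gut, Jonsson and Stadtmüller [10] treated $a_n=n/L(n)$, where $L\nearrow\infty$ is slowly varying and $xL'(x)/L(x)$ decreases. They proved (1.1) under the condition

$$Ef^{-1}(X^2)<\infty,\qquad f(n)=\min\{a_nd_n,n\}, \tag{1.2}$$

together with a two-sided converse.

Several wider classes of windows have been studied. Csörgő and Révész [1] handle monotone windows by strong approximation. Frolov [8, 9] unifies the Erdős–Rényi law, the Csörgő–Révész laws and the LIL for monotone windows, under conditions that make the limit equal to its classical value. Einmahl and Mason [4] adapt the norming to the distribution. For windows whose length is a power of $\log n$, Lanzinger and Stadtmüller [15] found limits that combine a Gaussian contribution with one large summand. Hanson and Russo [11] consider general sequences of intervals for the Wiener process.

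We assume no regularity of the windows or of the distribution, and compute the limit superior in every case. It is produced by a Gaussian contribution together with a collection of large summands, whose number may be unbounded. Such collections can make the limit superior in (1.1) infinite even when every multiple of $X$ satisfies (1.2).

We also decide exactly which boundaries are crossed infinitely often. For partial sums with finite variance, this is the test of Feller [6] and Einmahl [3], refined by Dierickx and Einmahl [2]. For Wiener increments, see Ortega and Wschebor [18]. Our test applies to arbitrary windows and boundaries, subject to one doubling condition.

The results are stated in Section 2 and the theorems are proved in Sections 3–5. Section 6 contains the proofs of the corollaries, and Section 7 gives examples.

## 2. Setup and main results

Let $I_1,I_2,\dots$ be any nonempty finite intervals of positive integers, called *windows*, and let $0<c_n\to\infty$. Write

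$$S(I)=\sum_{i\in I}X_i,\qquad T_n=S(I_n),\qquad a_n=|I_n|,\qquad c_n=\sqrt{2a_nd_n},$$

where the last relation defines $d_n$. By the zero–one law,

$$\Lambda=\limsup_{n\to\infty}T_n/c_n$$

is a.s. constant. Finitely many indices may always be ignored.

The effect of a single summand is measured by

$$N(t)=\Big|\bigcup_{n:\,c_n<t}I_n\Big|\quad(t\in\mathbb R),\qquad \tau=\inf\{y>0:EN(X/y)<\infty\},$$

with $\inf\emptyset=\infty$. A set of indices is *separated* if $\max\{c_m/c_n,c_n/c_m\}\ge2$ whenever $m\ne n$ belong to it and $I_m\cap I_n\neq\emptyset$. For $w_n\ge0$, put

$$\sum\nolimits^*w_n=\sup\Big\{\sum_{n\in\mathcal A}w_n:\ \mathcal A\text{ separated}\Big\}.$$

Our basic assumption is

$$EX=0,\qquad 0<EX^2=\sigma^2<\infty,\qquad d_n\to\infty,\qquad d_n=o(a_n). \tag{2.1}$$

If $\tau<\infty$, fix any finite $M>\tau$ and define, for $y\ge0$,

$$J_n(y)=\sup\ \prod_{i=1}^k\min\Big\{1,\ \frac{a_n}{k}P(t_i<X\le Mc_n)\Big\}.$$

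The supremum is over all integers $1\le k\le d_n$ and all $t_1,\dots,t_k\ge0$ with $t_1+\dots+t_k\ge yc_n$. Under (2.1), $J_n(0)=1$ for large $n$.

**Theorem 2.1.** *Assume (2.1). If $\tau=\infty$, then $\Lambda=\infty$. Otherwise,*

$$\Lambda=\sup\Big\{\sigma x+y:\ x,y\ge0,\ \sum\nolimits^* e^{-x^2d_n}J_n(y)=\infty\Big\}. \tag{2.2}$$

**Remark 2.1.** The limit thus depends only on $\sigma$ and the right tail of $X$. The factor $e^{-x^2d_n}$ is the cost of a Gaussian displacement $\sigma xc_n$. The factor $J_n(y)$ is the cost of collecting $yc_n$ from one large summand in each of $k$ equal pieces of the window.

The first step of the proof requires no moments and no restriction on $d_n$, so it also covers Erdős–Rényi windows. For partial sums, criteria of this type are due to Martikainen and Petrov [16]. Let $P_n$ be the law under which the $X_i$ are i.i.d. and distributed as $X$ given $X\le Mc_n$. Put

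$$p_n(\lambda)=P_n(S_{a_n}>\lambda c_n).$$

**Theorem 2.2.** *Suppose only that $T_n/c_n\to0$ in probability. Then $\Lambda\ge\tau$. If $\tau<M<\infty$, then*

$$\Lambda=\inf\Big\{\lambda>0:\ \sum\nolimits^*p_n(\lambda)<\infty\Big\}.$$

For the integral test, put $F(t)=N(t)+t^2$ for $t\geq 0$, and consider the doubling condition

$$F(2t)=O(F(t))\qquad\text{as }t\to\infty. \tag{2.3}$$

A set of indices is *spaced* if $|I_m\triangle I_n|\ge\min\{a_m/d_m,a_n/d_n\}$ for any two distinct members. Define $\sum^{**}$ like $\sum^*$, using spaced sets. Let $\Psi$ be the standard normal tail function, and put

$$\sigma_n^2=E[X^2;|X|\le\sqrt{a_n}],\qquad u_n=\frac{c_n}{\sigma_n\sqrt{a_n}}.$$

**Theorem 2.3.** *Assume (2.1) with $\sigma=1$, and (2.3). Then $P(|T_n|>c_n\text{ i.o.})=0$ if*

$$EN(|X|)<\infty\qquad\text{and}\qquad\sum\nolimits^{**}\Psi(u_n)<\infty.$$

*Otherwise, this probability equals $1$.*

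We now specialize to the delayed sums in (1.1), with no monotonicity assumed:

$$I_n=\{n+1,\dots,n+a_n\},\quad a_n\le n,\quad \frac{a_n}{\log n}\to\infty,\quad d_n=\log\frac n{a_n}+\log\log n. \tag{2.4}$$

**Corollary 2.1.** *Assume (2.4).*

(a) *If $\limsup|T_n|/c_n<\infty$ with positive probability, then $EX=0$ and $EX^2<\infty$.*

(b) *If (2.1) and (2.3) hold, then $\Lambda=\sigma$ when $EN(X)<\infty$, and $\Lambda=\infty$ otherwise.*

(c) *If (2.3) fails, there is a symmetric $X$ with $EF(|X|)<\infty$ and $\Lambda>\sigma$.*

**Remark 2.2.** By (a), Theorem 2.1 applied to $\pm X$ gives $\limsup|T_n|/c_n$ for every nondegenerate distribution and all windows (2.4). For the windows of [10], $c_n$ is regularly varying with index $1/2$, so (2.3) holds and $F(t)\asymp f^{-1}(t^2)$. Hence (a) and (b) contain the main theorem of [10], and their extra moment condition concerns the right tail only. Part (c) shows that (2.3) is exactly the condition under which that theorem extends.

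For short regular windows, (2.2) has a closed form. We use the convention $u^\infty=0$ for $0<u<1$.

**Corollary 2.2.** *Assume (2.1), (2.4), $\log a_n=o(\log n)$ and $c_n\sim h(\log n)$. Here $h$ is positive and continuous on $(0,\infty)$, $h(v)/v$ is nondecreasing and, for some $1\le p\le\infty$,*

$$h(uv)/h(v)\to u^p\quad\text{as }v\to\infty,\qquad 0<u<1.$$

*Then $\tau=\inf\{y>0:\sum_nP(X>yc_n)<\infty\}$. If $\tau<\infty$, then*

$$\Lambda=\max_{0\le u\le1}\big(\sigma\sqrt{1-u}+\tau u^p\big)\quad\text{for }p<\infty,\qquad\Lambda=\max\{\sigma,\tau\}\quad\text{for }p=\infty.$$

For windows of order $(\log n)^{2p-1}$, $1<p<\infty$, this variational expression goes back to [15].

Our last corollary covers all windows in [10] and [14].

**Corollary 2.3.** *Let $EX=0$ and $EX^2=1$. Suppose that $1\le a_n\le n$ and that, for some integer $K$ and all large $n$, $0\le a_{n+1}-a_n\le1$ and $a_{Kn}\ge2a_n$. Let $\phi_n\nearrow\infty$ with $\phi_n=o(\sqrt{a_n})$. Then*

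$$P\big(|S_{n+a_n}-S_n|>\sigma_n\sqrt{a_n}\,\phi_n\ \text{i.o.}\big)=0\ \text{ or }\ 1$$

*according as the following series converges or diverges:*

$$\sum_n\Big(P(|X|>\sqrt{a_n}\,\phi_n)+\frac{\phi_n}{a_n}e^{-\phi_n^2/2}\Big).$$

## 3. Proof of Theorem 2.2

In all proofs, estimates are asserted for large $n$, and constants $C$ do not depend on $n$. We often write $a,c,d$ for $a_n,c_n,d_n$. The letter $I$ denotes an interval. We extend the sequence $(X_i)$ to $i\in\mathbb Z$, so that windows can be enlarged.

### 3.1. Preliminaries

Montgomery-Smith [17] proved that $P(\max_{j\le l}|S_j|>t)\le CP(|S_l|>t/C)$ for i.i.d. summands, with a universal constant. Hence

$$\max_{j\le3a_n}|S_j|/c_n\to0\quad\text{in probability}. \tag{3.1}$$

In particular, $P(\max_{i\le3a}X_i\le Mc)\to1$, so (3.1) also holds under $P_n$. We shall also use Harris' inequality [12]: increasing events in independent real random variables are positively correlated.

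**Lemma 3.1.** *Let $0\le g\le l$ and suppose that $P(S_j\ge-z)\ge1/2$ for $0\le j\le g$. Then*

$$P\big(S_j-S_i>v\text{ for some }0\le i\le j\le l\text{ with }i\le g,\ j\ge l-g\big)\le4P(S_l>v-2z).$$

**Proof.** Condition on the smallest $j$ for which the event occurs. Since $S_l-S_j$ is independent of this condition, the left side is at most $2P(\max_{i\le g}(S_l-S_i)>v-z)$. Now condition on the largest such $i$, and use the independence of $S_i$. □

We need the *Vitali selection*. From a finite family of intervals, repeatedly select a longest one that is disjoint from those already selected. Every interval of the family then meets a selected interval that is at least as long, and lies in its threefold enlargement.

### 3.2. Single summands

For $i\in\bigcup_n I_n$, let $n(i)$ minimize $c_n$ among the windows containing $i$. Then

$$EN(X/y)=\sum_iP(X>yc_{n(i)}), \tag{3.2}$$

and the Borel–Cantelli lemma gives

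$$\limsup_{n\to\infty}\ \max_{i\in I_n}X_i/c_n\le\tau\quad\text{a.s.} \tag{3.3}$$

Clearly $\Lambda\ge0$. Let $0<y<\tau$ and $\varepsilon>0$. The events $G_i=\{X_i>yc_{n(i)}\}$ are independent, $P(G_i)\to0$ and $\sum P(G_i)=\infty$. The event $G_i'=\{T_{n(i)}-X_i\ge-\varepsilon c_{n(i)}\}$ is independent of $G_i$, and $P(G'_i)\to1$ by (3.1).

Choose a finite set of arbitrarily large $i$ on which $s=\sum P(G_i)$ lies in $[1/2,1]$. Bonferroni's inequality gives

$$P\Big(\bigcup_i(G_i\cap G_i')\Big)\ge(1-o(1))s-s^2/2\ge1/4.$$

Thus $\Lambda\ge y-\varepsilon$, and so $\Lambda\ge\tau$. From now on, $\tau<M<\infty$.

### 3.3. The upper bound

Let $0<\lambda<\lambda'$. We first show that

$$P_n\big(S(I)>\lambda'c\text{ for some }I\subset[1,3a]\text{ with }|I|\le a\big)\le Cp_n(\lambda). \tag{3.4}$$

Choose an integer $r\geq1$ and $\varepsilon>0$ with $\frac r{r+2}(\lambda'-2\varepsilon)\ge\lambda+\varepsilon$. If $a<r(r+1)$, apply Lemma 3.1, with $g=l=a$ and $z=\varepsilon c$, to the boundedly many subintervals of length $a$.

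Otherwise, put $e=\lfloor a/r\rfloor$, so that $re\le a\le(r+1)e$. Each $I$ lies in one of at most $3(r+1)$ intervals $(ie,(i+r+2)e]$. Among $r+2$ blocks of length $e$, the $r$ largest block sums have at least the average of all of them. Lemma 3.1 therefore bounds the left side of (3.4) by

$$CP_n\big(S_{(r+2)e}>(\lambda'-2\varepsilon)c\big)\le C\binom{r+2}2P_n\big(S_{re}>(\lambda+\varepsilon)c\big).$$

The last probability is at most $2p_n(\lambda)$, by (3.1). This proves (3.4).

Suppose that $\sum^*p_n(\lambda)<\infty$. Let $\rho=2^{1/q}$, with the integer $q$ so large that $\rho\tau<M$. Make a Vitali selection in each of the finite classes $\{n:\rho^j\le c_n<\rho^{j+1}\}$. Sorting by $j$ modulo $q+1$ splits the selected indices into $q+1$ separated sets. Hence $p_n(\lambda)$ is summable over the selected indices.

For a selected $n$, let $E_n$ be the event that the threefold enlargement of $I_n$ contains an interval $I$ with

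$$|I|\le a_n,\qquad S(I)>\lambda'c_n,\qquad\max_{i\in I}X_i\le Mc_n.$$

Replace each $X_i>Mc_n$ by an independent variable with the conditional law. This produces $P_n$ and leaves such an $S(I)$ unchanged. Thus $P(E_n)\le Cp_n(\lambda)$ by (3.4), and a.s. only finitely many $E_n$ occur.

By (3.3), a.s. for all large $m$, the inequality $T_m>\rho\lambda'c_m$ implies $E_n$ for a selected $n$ in the class of $m$. Therefore $\Lambda\le\rho\lambda'$. Letting $\rho\downarrow1$ and $\lambda'\downarrow\lambda$ gives $\Lambda\le\lambda$.

### 3.4. The lower bound

Let $\Lambda<\lambda<\infty$ and $\varepsilon>0$. We must show that $\sum^*p_n(\lambda+2\varepsilon)<\infty$.

By Harris' inequality and (3.1),

$$P_n\Big(S_a>(\lambda+2\varepsilon)c,\ \min_{j\le a}S_j\ge-c\Big)\ge\tfrac12p_n(\lambda+2\varepsilon).$$

Stop the walk when it first exceeds $(\lambda+2\varepsilon)c$. The overshoot is at most $Mc$. With conditional probability at least $1/2$, the walk then moves by at most $\varepsilon c$ up to time $a$. Consequently, for a constant $K$, the events

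$$A_n=\{T_n>(\lambda+\varepsilon)c_n,\ |S(I)|\le Kc_n\text{ for all }I\subset I_n\}$$

satisfy $P(A_n)\ge\frac12P_n(A_n)\ge\frac18p_n(\lambda+2\varepsilon)$.

We bound $\sum^*P(A_n)$ by a last-exit argument, in the spirit of Kesten [13]. Choose $n_0$ such that, for every $n\ge n_0$, the event

$$B_n=\{T_m\le\lambda c_m\text{ for all }m\ge n_0\}\cap\{|S(I)|\le c_n\text{ for all }I\subset I_n\}$$

has probability at least $1/2$. Let $\mathcal B$ be a finite set of indices $n\ge n_0$ in which overlapping windows have norming constants in a ratio of at least $(K+1)/\varepsilon$. Order $\mathcal B$ so that $c_n$ is nondecreasing.

For $n\in\mathcal B$, replace the $X_i$, $i\in I_n$, by independent copies, and let $\tilde B_n$ be the event $B_n$ for the new sequence. It is independent of $A_n$. On $A_n\cap\tilde B_n$, every later $m\in\mathcal B$ satisfies $T_m\le(\lambda+\varepsilon)c_m$. Indeed, the replacement does not change $T_m$ if $I_m\cap I_n=\emptyset$, and otherwise changes it by at most $(K+1)c_n\le\varepsilon c_m$.

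Thus, with probability at least $P(A_n)/2$, the index $n$ is the last in $\mathcal B$ for which $A_n$ occurs. These events are disjoint, so $\sum_{\mathcal B}P(A_n)\le2$.

Finally, fix $r$ with $2^{r-1}\ge(K+1)/\varepsilon$. Sorting by $\lfloor\log_2c_n\rfloor$ modulo $r$ (logarithm to base 2) splits any finite separated set of indices $n\geq n_0$ into $r$ sets of type $\mathcal B$. Hence $\sum^*P(A_n)<\infty$. □

## 4. Proof of Theorem 2.1

By Chebyshev's inequality, Theorem 2.2 applies. We may therefore assume $\tau<M<\infty$, and it remains to estimate $p_n(\lambda)$.

### 4.1. Truncation and exponential bounds

Fix $0<\varepsilon<1$ and put $b=\varepsilon\sqrt{a/d}$. By (2.1), $b\to\infty$ and $b=o(c)$.

**Lemma 4.1.** *Let $Y,Y_1,Y_2,\dots$ be i.i.d., distributed either as $\min\{X,b\}$ under $P_n$ or as $X$ given $X\le b$. For fixed $x\ge0$,*

$$P\big(Y_1+\dots+Y_l>(\sigma x+\varepsilon)c\big)\le e^{-x^2d}\qquad(0\le l\le a),$$

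$$P\big(Y_1+\dots+Y_a>(\sigma x-\varepsilon)c\big)\ge\tfrac12e^{-x^2d}.$$

**Proof.** In both cases $|EY|\le2E[X;X>b]=o(1/b)$. Fix $z>0$ and put $\theta=(z/\sigma)\sqrt{2d/a}$. Then $\theta\to0$ and $\theta Y$ is bounded above by a constant, so $0\le e^{\theta Y}-1-\theta Y\le C\theta^2Y^2$. Dominated convergence gives

$$a\log Ee^{\theta Y}=(z^2+o(1))d. \tag{4.1}$$

Since $\theta\sigma c=2zd$, Chernoff's bound with $z=x+\varepsilon/\sigma$ proves the first inequality.

For $x=0$, the second inequality follows from Chebyshev's. For $x>0$, choose $0<z<x$ with $\sigma z>\sigma x-\varepsilon$, and tilt the law of each $Y_i$ by $e^{\theta Y_i}$. Chernoff's bound and (4.1), used on both sides of $z$, show that $\sum_{i\le a}Y_i/c\to\sigma z$ in tilted probability. Undoing the tilt gives the lower bound $e^{-(z^2+o(1))d}$. □

### 4.2. Patterns of large summands

For $1\le k\le d$, put

$$s_k=\varepsilon\sqrt{a/k}\ge b,\qquad q_k(t)=\frac akP(t<X\le Mc),\qquad\omega=\varepsilon^{-2}E[X^2;X>b].$$

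Then $\omega\to0$, and

$$q_k(s_k)\le\omega,\qquad aP(X>b)\le\omega d,\qquad ks_k\le\varepsilon c,\qquad\sum_{k\le d}s_k\le2\varepsilon c. \tag{4.2}$$

A *pattern* consists of an integer $1\le k\le d$ and entries $t_1,\dots,t_m\ge s_k$, where $0\le m\le k$. Its *height* is $\sum t_i$ and its *weight* is $w=\prod q_k(t_i)$.

**Lemma 4.2.** *Fix $B\ge1$.*

(i) *A pattern of height at least $yc$ has weight at most $J_n(y)$.*

(ii) *Some pattern has height at least $(y-\varepsilon)c$ and weight at least $J_n(y)/2$.*

(iii) *Deleting the $\lfloor\varepsilon m\rfloor$ smallest entries of a pattern retains at least the fraction $1-\varepsilon$ of its height, and gives a weight $w'\ge B^{m-1/\varepsilon}w$.*

**Proof.** For (i), add $k-m$ zero entries, noting that $q_k(0)\ge1$ because $a/d\to\infty$. For (ii), take a nearly optimal choice in the definition of $J_n(y)$ and delete the entries below $s_k$. Their sum is at most $\varepsilon c$. For (iii), use $w\le\omega^{\lfloor\varepsilon m\rfloor}w'$ and $\omega\le B^{-1/\varepsilon}$. □

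Part (iii) absorbs any factor that is exponential in the number of large summands. This matters because, when $x=0$, we can afford to lose only a constant factor.

### 4.3. The lower bound

Fix $x,y\ge0$. Take the pattern in Lemma 4.2(ii) and reduce it by (iii), with $B=4$. Assign disjoint blocks of length $\lfloor a/k\rfloor\ge a/(2k)$ in $[1,a]$ to the remaining entries. Under $P_n$, the block assigned to $t_i$ contains a summand exceeding $t_i$ with probability at least $1-e^{-q_k(t_i)/2}\ge q_k(t_i)/4$.

Put $y'=(1-\varepsilon)(y-\varepsilon)-\varepsilon$. Since $mb\le\varepsilon c$,

$$P_n\Big(\sum_{i\le a}(X_i-b)^+\ge y'c\Big)\ge4^{-m}w'\ge C^{-1}J_n(y).$$

In $X_i=\min\{X_i,b\}+(X_i-b)^+$, both terms are nondecreasing in $X_i$. Harris' inequality and Lemma 4.1 give

$$p_n(\sigma x-\varepsilon+y')\ge C^{-1}e^{-x^2d}J_n(y).$$

If the series in (2.2) diverges, apply Theorem 2.2 and let $\varepsilon\downarrow0$ to obtain $\Lambda\ge\sigma x+y$.

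### 4.4. The upper bound

Fix $\lambda>0$. Let $H=\{1\le i\le a:X_i>b\}$, $W=\sum_{i\in H}X_i$ and $V=S_a-W$. By (4.2) and the binomial tail bound,

$$P_n(|H|>d)\le(e\omega)^d\le e^{-(\lambda/\sigma)^2d}J_n(0). \tag{4.3}$$

For a fixed integer $j\ge0$, put $y_j=(1-\varepsilon)\varepsilon(j-3)^+$. We claim that

$$P_n(|H|\le d,\ W\ge j\varepsilon c)\le CJ_n(y_j). \tag{4.4}$$

This is trivial for $j\le3$. For $j\ge4$, let $\xi_1\ge\xi_2\ge\cdots$ be the summands of $W$. On the event in (4.4), the last bound in (4.2) shows that there is a largest $k$ with $\xi_k>s_k$, and that $\xi_1+\dots+\xi_k\ge(j-2)\varepsilon c$.

List these $k$ summands in order of occurrence. Round each down to the largest strictly smaller number of the form $t_i=s_k+l_i\varepsilon c/k$, with $l_i\ge0$ an integer. The resulting pattern has height at least $(j-3)\varepsilon c$. By lowering the $l_i$ if necessary, we can keep this property and arrange that $\sum l_i\le jk$.

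There are at most $2^{(j+1)k}$ such vectors $(l_i)$. For each of them, the probability that some $k$ summands exceed $t_1,\dots,t_k$, in this order, is at most

$$\binom ak\prod_{i=1}^kP_n(X_1>t_i)\le(2e)^kw.$$

Lemma 4.2(iii) and (i), with $B=4e\,2^{j+1}$, bound the total contribution of each $k$ by $2^{-k}B^{1/\varepsilon}J_n(y_j)$. This proves (4.4).

Given $H$ and $(X_i)_{i\in H}$, the summands of $V$ are i.i.d. with the law of $X$ given $X\le b$. Put $j_0=\lceil\lambda/\varepsilon\rceil$ and $\sigma x_j=(\lambda-(j+2)\varepsilon)^+$. Split according to the value $j$ of $\min\{\lfloor W/(\varepsilon c)\rfloor,j_0\}$. If $x_j>0$, then $S_a>\lambda c$ forces $V>(\sigma x_j+\varepsilon)c$. Lemma 4.1, (4.3) and (4.4) yield

$$p_n(\lambda)\le e^{-(\lambda/\sigma)^2d}J_n(0)+C\sum_{j=0}^{j_0}e^{-x_j^2d}J_n(y_j).$$

Here $\sigma x_j+y_j\ge(1-\varepsilon)(\lambda-5\varepsilon)$. If $\lambda$ exceeds the right side of (2.2) and $\varepsilon$ is small, every term has finite $\sum^*$. Theorem 2.2 then gives $\Lambda\le\lambda$. □

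### 4.5. When the large summands are negligible

For $0<\delta<M$,

$$\sum\nolimits^*a_nP(\delta c_n<X\le Mc_n)\le\big(1+\log_2(M/\delta)\big)EN(X/\delta). \tag{4.5}$$

Indeed, the windows of a separated set with $X/M\le c_n<X/\delta$ cover at most $N(X/\delta)$ points, each at most $1+\log_2(M/\delta)$ times.

**Lemma 4.3.** *Assume (2.1), and that $EN(vX)=O(v^\kappa)$ as $v\to\infty$, for some $\kappa$. Then $\tau=0$ and*

$$\Lambda=\sigma\sqrt{s^*},\qquad s^*=\inf\Big\{s>0:\sum\nolimits^*e^{-sd_n}<\infty\Big\}.$$

**Proof.** Clearly $\tau=0$. Take $M=1$, $0<y<1$ and $\varepsilon=y/2$. A pattern with $m$ entries and height at least $yc/2$ has an entry of size at least $yc/(2m)$. Its other factors are at most $\omega\le1/2$. By Lemma 4.2(ii),

$$J_n(y)\le\sum_{m\ge1}2^{2-m}a_nP\big(yc_n/(2m)<X\le c_n\big).$$

Now (4.5) gives $\sum^*J_n(y)<\infty$, so only $y=0$ contributes to (2.2). □

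Under (2.3), there is a $\kappa$ with $F(vt)\le Cv^\kappa(1+F(t))$ for $v\ge1$ and $t\geq0$. If $EX^2<\infty$, this gives the alternative

$$EN(X)<\infty\ \Rightarrow\ EN(vX)=O(v^\kappa),\qquad EN(X)=\infty\ \Rightarrow\ \tau=\infty. \tag{4.6}$$

## 5. Proof of Theorem 2.3

If $EN(|X|)=\infty$, apply (4.6) and Theorem 2.1 to $X$ or $-X$. We may therefore assume that $EN(v|X|)=O(v^\kappa)$. Note that $u_n^2\ge2d_n$ and $u_n^2\sim2d_n$.

We use Feller's form of Cramér's theorem [5]. If the $\xi_i$ are independent and centered, with total variance $B^2$ and $|\xi_i|\le\eta B$, then

$$P\Big(\sum\xi_i>xB\Big)\sim\Psi(x)\qquad\text{uniformly as }x\to\infty,\ \eta x^3\to0. \tag{5.1}$$

We also need a *packing bound*. Consider windows of a spaced set with $a_m/d_m\ge g$. If their left and right endpoints each range over an interval of length $O(Rg)$, where $R\ge1$, then there are $O(R^2)$ of them. This holds because the pairs of endpoints are at mutual $\ell^1$-distance at least $g$.

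### 5.1. Removing irregular scales

Put $\beta_n=\sqrt{a_n}/d_n^4$. Call $n$ *good* if

$$a_nP\big(\beta_n<|X|\le\sqrt{a_n}\,d_n^4\big)\le e^{-0.8d_n}, \tag{5.2}$$

and *bad* otherwise. A similar division of scales is used for partial sums in [2].

Let $\mathcal A$ be separated or spaced. For an integer $D\ge2$, consider its members with $D\le d_n<D+1$. Given $x>0$, those with $\beta_n<x\le\sqrt{a_n}d_n^4$ satisfy

$$(2D)^{-8}x^2\le a_n\le(2D)^8x^2,\qquad c_n<(2D)^5x.$$

By separation or by the packing bound, they cover each point at most $D^{O(1)}$ times. Their total length is thus at most $D^{O(1)}N((2D)^5x)$.

Put $x=|X|$ and take expectations. The left sides of (5.2), over the members considered, add up to at most $D^{O(1)}$. Hence at most $D^{O(1)}e^{0.8D}$ of these members are bad, and

$$\sum\nolimits^*_{\text{bad}}e^{-0.9d_n}+\sum\nolimits^{**}_{\text{bad}}e^{-0.9d_n}<\infty.$$

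If there are infinitely many bad indices, Lemma 4.3, applied to their windows and to $\pm X$, gives $\limsup|T_n|/c_n\le\sqrt{0.9}$ along them. They also contribute a finite amount to $\sum^{**}\Psi(u_n)$. We may therefore assume that all indices are good.

For $\beta_n\le\beta\le\sqrt a$, condition (5.2), together with $EX=0$ and $EX^2=1$, gives

$$\begin{gathered}P(|X|>\beta)=O(a^{-1}d^{-8}),\qquad E(X\mid|X|\le\beta)=O(a^{-1/2}d^{-4}),\\ \operatorname{Var}(X\mid|X|\le\beta)=\sigma_n^2+O(d^{-8}).\end{gathered} \tag{5.3}$$

Let $Q_n$ be the law under which the $X_i$ are i.i.d. and distributed as $X$ given $|X|\le\beta_n$. Let $l=a(1+O(1/d))$ and $v=c(1+O(1/d))$, and fix $r>0$. By (5.1) and (5.3),

$$Q_n(\pm S_l>v)\asymp\Psi(u_n),\qquad Q_n(|S_l|>rc)=e^{-(r^2+o(1))d}. \tag{5.4}$$

### 5.2. The convergence part

List the indices so that $d_n$ is nondecreasing. Select $m$ unless $|I_m\triangle I_n|<a_n/d_n$ for some previously selected $n$. The selected set is spaced. Every $m$ has a selected representative $n$ with $|I_m\triangle I_n|<a_n/d_n$ and $d_m\ge d_n$, and hence $c_m\ge c_n(1-1/d_n)$. Each $n$ represents finitely many $m$, since $a_m\to\infty$.

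Let $U_n$ be $I_n$ extended by $\lfloor a/d\rfloor$ points on each side. The function $N$ for the windows $U_n$ is at most three times the original one. By (3.3), $\max_{i\in U_n}|X_i|=o(c_n)$ a.s. With $R_n=\max\{|S(I)|:|I\triangle I_n|<a/d\}$, it therefore suffices to prove that

$$P\Big(R_n>c(1-1/d),\ \max_{i\in U_n}|X_i|\le c/10\Big)\le C\Psi(u_n). \tag{5.5}$$

Apply Lemma 3.1 under $Q_n$, to both signs, with $l=|U_n|$, $g=2\lfloor a/d\rfloor$ and $z=3c/d$. Its hypothesis follows from (5.3) and Chebyshev's inequality. By (5.4),

$$Q_n\big(R_n>c(1-1/d)\big)\le C\Psi(u_n),\qquad Q_n(R_n>0.8c)\le e^{-0.6d}.$$

Split the event in (5.5) according to the number of $i\in U_n$ with $|X_i|>\beta_n$.

- If there is none, the first estimate applies.
- If there is exactly one, replace it by an independent variable with the conditional law. This changes $R_n$ by at most $c/10+\beta_n$. By (5.2) and the second estimate, the contribution is at most $3e^{-0.8d}e^{-0.6d}$.
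- If there are at least two, (5.2) bounds the contribution by $9e^{-1.6d}$.

Since $\Psi(u_n)=e^{-(1+o(1))d}$, this proves (5.5).

### 5.3. The divergence part

Let $A_n$ now be the event that

$$T_n>c_n(1+1/d_n),\qquad\max_{i\in I_n}|X_i|\le\beta_n,\qquad\max_{I\subset I_n}|S(I)|\le2c_n.$$

By Lemma 3.1 and (5.4), the last condition fails with $Q_n$-probability at most $e^{-3d}$. Hence (5.3) and (5.4) give $P(A_n)\asymp\Psi(u_n)$.

Let $\mathcal A$ be a finite spaced set of large indices. Fix $n\in\mathcal A$ and consider the $m\in\mathcal A$ with $d_m\ge d_n$. If $I_m\cap I_n=\emptyset$, then $A_m$ and $A_n$ are independent. For overlapping windows there are two cases.

*The lengths differ by a factor of at least $d_m^2$.* Let $s$ and $l$ index the shorter and the longer window. Then $c_s\le c_l/d_l$ and $a_s\le a_l/d_l$. On $A_s\cap A_l$, the summands in $I_l\setminus I_s$ are bounded by $\beta_l$, and their sum exceeds $c_l(1-1/d_l)$. They are independent of $A_s$, so (5.4) gives

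$$P(A_m\cap A_n)\le CP(A_m)P(A_n).$$

*The lengths differ by a smaller factor.* We show that these $m$ satisfy

$$\sum_mP(A_m\cap A_n)\le CP(A_n). \tag{5.6}$$

By the packing bound, $O(D^{10})$ of them have $d_m\le D$. Since $P(A_m)\le Ce^{-d_m}$, those with $d_m\ge2d$ contribute $O(e^{-3d/2})$, which suffices.

Let $d\le d_m<2d$, and put $\rho=|I_m\cap I_n|/\sqrt{a_ma_n}$ and $\beta=\max\{\beta_m,\beta_n\}\le\sqrt a$. On $A_m\cap A_n$, all summands in $I_m\cup I_n$ are bounded by $\beta$, and

$$Z=T_m/\sqrt{a_m}+T_n/\sqrt{a_n}>2\sqrt{2d}.$$

Condition on this bound for the summands. Then the independent terms of $Z$ are $O(d^{-3})$. By (5.3), $Z$ has mean $O(d^{-3})$ and variance $2(1+\rho)\sigma_n^2+O(d^{-8})$. Therefore (5.1) yields

$$P(A_m\cap A_n)\le C\Psi\Big(u_n\sqrt{2/(1+\rho)}\Big)\le C\Psi(u_n)e^{-(1-\rho)d/2}.$$

Suppose that $1-\rho\le j/d$, where $1\le j\le d/4$. Both $|I_m\cap I_n|/a_m$ and $|I_m\cap I_n|/a_n$ are then at least $\rho^2\ge1-2j/d$. Thus $|I_m\triangle I_n|\le6ja/d$ and $a_m/d_m\ge a/(4d)$, so there are $O(j^2)$ such $m$. The remaining $O(d^{10})$ indices have $1-\rho\ge1/5$. Summing proves (5.6).

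With $\Sigma=\sum_{\mathcal A}P(A_n)$, we have shown that

$$\sum_{m,n\in\mathcal A}P(A_m\cap A_n)\le C(\Sigma+\Sigma^2).$$

If $\sum^{**}\Psi(u_n)=\infty$, we can choose $\mathcal A$ beyond any given index with $\Sigma\ge1$. The Cauchy–Schwarz inequality gives $P(\bigcup_{\mathcal A}A_n)\ge1/(2C)$, so $P(A_n\text{ i.o.})>0$.

Since $c_n/d_n\to\infty$, the variable $\limsup(T_n-c_n)d_n/c_n$ is tail measurable. It is therefore at least $1$ a.s. □

## 6. Proofs of the corollaries

**Lemma 6.1.** *Under (2.4), $\sum^*e^{-sd_n}<\infty$ if and only if $s>1$. In particular, (2.1) and (2.4) imply $\Lambda\ge\sigma$.*

**Proof.** Windows with $2^j\le n<2^{j+1}$ and $2^l\le n/a_n<2^{l+1}$ have $a_n\asymp2^{j-l}$ and $d_n=\log(2^lj)+O(1)$. Their norming constants are comparable, so those in a separated set have bounded overlap and number $O(2^l)$. For $s>1$, the series $\sum_{j,l}2^l(2^lj)^{-s}$ converges.

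The windows with $4^j\le n<2\cdot4^j$ cover at least $4^j$ points of $(4^j,4^{j+1}]$. A Vitali selection among them has total length at least $4^j/3$. Since $e^{-d_n}=a_n/(n\log n)$, it contributes at least $1/(Cj)$ when $s=1$. All the selected windows are disjoint, so the series diverges. □

### 6.1. Proof of Corollary 2.1

(a) We use Feller's symmetrization argument [7]. The two-sided limit superior is a finite constant $\Lambda_0$. For the symmetrized variable $X^s$, it is at most $2\Lambda_0$. The variable $X^s\mathbf 1\{|X^s|\le t\}$ is the average of $X^s$ and an equally distributed variable, obtained by changing the sign when $|X^s|>t$. Its two-sided limit superior is therefore also at most $2\Lambda_0$.

By Lemma 6.1, its variance is at most $4\Lambda_0^2$. Letting $t\to\infty$ gives $EX^2<\infty$. Since $c_n=o(a_n)$, the weak law of large numbers forces $EX=0$.

(b) Combine (4.6), Theorem 2.1 and Lemmas 4.3 and 6.1.

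(c) Choose $1\le t_j\uparrow\infty$ with $F(2t_j)\ge4^jF(t_j)$. Give each of $\pm t_j$, $j\geq1$, the mass $2^{-j}/(10F(t_j))$, and put the remaining mass at $0$. Then $EF(|X|)<\infty$ and $\sigma^2\le1/5$, whereas $EN(2X)=\infty$. Thus $\Lambda\ge\tau\ge1/2>\sigma$. □

### 6.2. Proof of Corollary 2.2

The expression for $\tau$ follows from (3.2), since $i/2\le n(i)<i$ and $h$ increases. Note also that $d_n\sim\log n$, that $\log h(v)=o(v)$, and that $h$ is superadditive. If $z>\tau$, the series $\sum P(X>zh(\log n))$ converges and has decreasing terms. Hence

$$P(X>zh(v))\le e^{-v}\quad\text{for large }v. \tag{6.1}$$

*The upper bound.* Write the entries of a pattern as $t_i=zh(v_i)$. Then $v_i\to\infty$ uniformly, and $a/k\le t_i^2/\varepsilon^2=e^{o(v_i)}$. By (6.1), the weight is at most $\exp\{-(1-o(1))\sum v_i\}$, while the height is at most $zh(\sum v_i)$.

Let $u>0$, with $u<1$ if $p=\infty$, and let $y>\tau u^p$. Taking $z$ close to $\tau$, we see that

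$$\text{every pattern of height at least }yc\text{ has weight at most }n^{-u+o(1)}. \tag{6.2}$$

By Lemma 4.2(ii), with small $\varepsilon$, the same bound holds for $J_n(y)$. In view of Lemma 6.1, divergence in (2.2) requires $x\le1$. For $p<\infty$, it also requires $y\le\tau(1-x^2)^p$. For $p=\infty$ and $x>0$, it requires $y=0$.

It remains to consider $p=\infty$, $x=0$ and $y>\tau$. Choose $\varepsilon$ with $y-3\varepsilon>\tau$. A pattern of height at least $(y-\varepsilon)c$ either has an entry above $(y-3\varepsilon)c$, or splits into two patterns of height at least $\varepsilon c$. Applying (6.2) to both parts gives

$$J_n(y)\le2a_nP\big((y-3\varepsilon)c_n<X\le Mc_n\big)+n^{-3/2}.$$

By (4.5) and Lemma 6.1, $\sum^*J_n(y)<\infty$.

*The lower bound.* We already know that $\Lambda\ge\max\{\sigma,\tau\}$. Let $p<\infty$, $0<z<\tau$, $0<u<1$, $x^2<1-u$ and $y<zu^p$. Choose $\gamma>1$ with $x^2+\gamma u<1$.

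There are arbitrarily large $v$ with $P(X>zh(v))\ge e^{-\gamma v}$. For $e^{v/u}\le n\le2e^{v/u}$, we have $yc_n<zh(v)$. Taking $k=1$ and using (6.1) gives

$$J_n(y)\ge e^{-\gamma v}-1/n\ge\tfrac12n^{-\gamma u}.$$

This range of $n$ contains $e^{(1-o(1))v/u}$ disjoint windows. They contribute at least $\exp\{(1-x^2-\gamma u-o(1))v/u\}$ to the series in (2.2), which therefore diverges. □

### 6.3. Proof of Corollary 2.3

Take $I_n=\{n+1,\dots,n+a_n\}$ and $c_n=\sigma_n\sqrt{a_n}\phi_n$. Then $u_n=\phi_n$, and both $c_n$ and $d_n\sim\phi_n^2/2$ are nondecreasing. Moreover, $N(t)\asymp\#\{n:c_n<t\}$ and $c_{K^2n}\ge2c_n$. Thus $N(2t)=O(N(t))$, and $EN(|X|)<\infty$ is equivalent to $\sum P(|X|>\sqrt{a_n}\phi_n)<\infty$.

The numbers $w_n=\phi_na_n^{-1}e^{-\phi_n^2/2}$ are eventually nonincreasing, and $\Psi(\phi_n)\asymp w_na_n/d_n$. If $m<n$ are consecutive members of a spaced set, then

$$3(n-m)\ge|I_m\triangle I_n|\ge a_m/d_n\ge a_n/d_n-(n-m).$$

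Hence $\Psi(\phi_n)\le C\sum_{m<j\le n}w_j$.

Conversely, the sequence $n_{k+1}=n_k+\lceil a_{n_k}/d_{n_k}\rceil$ is spaced, and $\sum_{n_k\le j<n_{k+1}}w_j\le C\Psi(\phi_{n_k})$. So $\sum^{**}\Psi(u_n)$ and $\sum w_n$ converge together, and Theorem 2.3 applies. □

## 7. Further examples

**Example 7.1.** For $a_n=\lfloor\exp\sqrt{\log n}\rfloor$, Corollary 2.2 applies with $p=\infty$, so (1.1) holds if and only if $\tau\le\sigma$. For $a_n=\lfloor\log n\log\log n\rfloor$, it applies with $p=1$. Then (1.1) holds if and only if $\tau\le\sigma/2$, and otherwise $\Lambda=\tau+\sigma^2/(4\tau)$.

The next example shows that the regularity of $L$ in [10] cannot be replaced by monotonicity.

**Example 7.2.** There is a function $a(t)$, with $t/\log t\le a(t)\le t$ for $t\geq3$, such that $a(t)$ and $t/a(t)$ are nondecreasing and unbounded, and the following holds. For $a_n=\lfloor a(n)\rfloor$ in (2.4), some symmetric $X$ satisfies

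$$EF(v|X|)<\infty\quad\text{for every }v>0,\qquad\text{but}\qquad\Lambda=\infty.$$

Put $m_0=L_0=1$. Choose integers $m_j$ such that, with $L_j=\log m_j$ and $\ell_j=\log L_j$, we have $\ell_j\ge2^jL_{j-1}$ for $j\geq1$. Define

$$a(t)=\begin{cases}t/L_{j-1},&m_{j-1}L_{j-1}\le t\le m_jL_{j-1},\\ m_j,&m_jL_{j-1}\le t\le m_jL_j.\end{cases}$$

Let $X$ take each of the values $\pm z_j$, where $z_j=\sqrt{m_j\ell_j}/j$, with probability $\pi_j=1/(m_j\ell_j^2)$. Let $X=0$ otherwise.

For $n\ge m_jL_{j-1}$, we have $c_n\ge jz_j$. Hence, for $j\ge v$, we have $N(vz_j)\le2m_jL_{j-1}$ and $\pi_jF(vz_j)\le3\cdot2^{-j}$. This proves the moment condition. In particular $\tau=0$, and we take $M=1$.

On the $j$th flat stretch of $a$, we have $\ell_j\le d_n\le3\ell_j$. For large $j$, take $k=j^2$ entries equal to $z_j/2$. Their sum is at least $jc_n/5$, so for any fixed $y$,

$$J_n(y)\ge(j\ell_j)^{-2j^2}.$$

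The stretch contains at least $e^{\ell_j}/2$ disjoint windows. Since $\ell_j\ge2^j$, we have $e^{\ell_j}(j\ell_j)^{-2j^2}\to\infty$. Thus $\sum^*J_n(y)=\infty$ for every $y$, and $\Lambda=\infty$.
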